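\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
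\DeclareMathOperator{\Ho}{H}
\newcommand{\rH}{\widetilde{\Ho}{}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}

\title{Combinatorics of orbit configuration spaces for arbitrary proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby and Gadish described the poset of layers attached to an orbit configuration space, assuming that only finitely many points have a nontrivial stabilizer. We remove this assumption. For every action of a finite group, and more generally every proper action of a discrete group, we identify the poset of layers and determine the homotopy type of each of its intervals. The answer is built from wedges, indexed by permutations, of suspended smash products of coset posets.

From this we derive the characteristic polynomial, the Whitney homology, a spectral sequence and the motive for arbitrary finite group actions. For any real representation, we express the integral cohomology groups of the orbit configuration space in terms of coset posets.
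\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbit configuration spaces}
An action of a group $G$ on a space $X$ determines the \emph{orbit configuration spaces}
\[\Conf_n^G(X)=\{(x_1,\dots,x_n)\in X^n \mid Gx_i\neq Gx_j \text{ for } i\neq j\}.\]
Bibby and Gadish \cite{BG} study them as complements of arrangements in $X^n$. They take $G$ finite and the action \emph{almost free}, meaning that only finitely many points have a nontrivial stabilizer. With those points removed, they identify the poset of layers and show that its intervals are products of partition and Dowling lattices. They then obtain its characteristic polynomial, a spectral sequence for cohomology, and the motive. Paolini's shellability theorem \cite{Paolini} and the sequel \cite{BG2} stay in the almost free setting.

Beyond surfaces, this setting is restrictive. It excludes a symmetric group permuting the factors of a product, a Weyl group of rank at least two acting on its torus, and most linear representations. The following is known for actions that are not almost free.
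\begin{itemize}
\item Hanlon \cite{Hanlon} treated the intersection lattice for a linear action from which \emph{all} fixed subspaces have been removed; see also \cite{GS}. He computed its characteristic polynomial, its homology, and the character of that homology.
\item Chen, L\"u and Wu \cite{CLW} studied small covers and quasi-toric manifolds. Chen \cite{Chen} computed the cohomology ring for $\Z_k^m$ acting on $\C^m$.
\item Petersen's construction with sheaf coefficients \cite{Pet20} can be applied on $X/G$ for any finite $G$. It gives a spectral sequence involving the cohomology of the fiber powers $X\times_{X/G}\dots\times_{X/G}X$, which are usually singular.
\end{itemize}
Here we extend the five main theorems of \cite{BG} to arbitrary actions, with a free choice of what to remove from $X$. The difficulty lies in the local structure of the poset. Its intervals are no longer graded, and every finite complex occurs among them. Nevertheless their dependence on $n$ can be described completely, up to homotopy.

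\subsection{Running assumptions and notation}\label{sec:assumptions}
Let $X$ be connected and not a point. Fix a $G$--invariant family $\F$, possibly empty, of proper closed subspaces, and put $U=X\setminus\bigcup_{F\in\F}F$. We work in either of two settings.
\begin{itemize}
\item $X$ is locally compact Hausdorff, $G$ is discrete and acts properly, $\F$ is locally finite, and the sets $X^H\cap F_1\cap\dots\cap F_r$ are locally connected for $H\leq G$ and $F_i\in\F$. Cohomology is sheaf cohomology.
\item $X$ is a variety over an algebraically closed field, and $G$ and $\F$ are finite. Cohomology is $\ell$--adic.
\end{itemize}

We write $\n=\{1,\dots,n\}$, $\sym_n[G]$ for the wreath product, and $\Q_I$ for the lattice of partitions of $I$. A poset is identified with its order complex. We set $Y/\emptyset=Y_+$, the space $Y$ with a disjoint base point. The empty set is the sphere $\Sph^{-1}$, so that its suspensions are $\Sigma^j\emptyset=\Sph^{j-1}$. A point counts as a wedge of spheres. For a one-element interval, $\Sigma^2(\alpha,\alpha)=\Sph^0$ and $\rH_{-2}(\alpha,\alpha)$ has rank one.

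\subsection{Combinatorics}
Let $P$ be the set of connected components of the sets $X^H\cap F_1\cap\dots\cap F_r$, ordered by reverse inclusion. Write $G_p$ for the pointwise stabilizer of $p\in P$, and call $p$ \emph{removed} if it lies in a member of $\F$. In \S\ref{sec:posets} we axiomatize these data and build from them a poset $\D_n(G,P)$ of labeled partitions of $\n$.

Its local structure is governed by the \emph{coset posets}
\begin{equation}\label{eq:coset}
C_k(q)=\{(p,a_2G_p,\dots,a_kG_p)\mid p<q,\ a_i\in G_q\}\qquad(q\in P,\ k\geq1),
\end{equation}
ordered by the order of $P$ together with inclusion of cosets. If $q$ is not removed, put $W_k(q)=C_k(q)$. Otherwise let $W_k(q)$ be the quotient of $C_k(q)$ by the subposet on which $p$ is removed. Our main result is the following (Lemma \ref{lem:reduce} and Theorem \ref{thm:local}).

\begin{introthm}[\textbf{Local structure}]\label{A}
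Every closed interval of $\D_n(G,P)$ is a product of \emph{reduced} intervals $[\alpha,\beta]$, in which $\beta$ has a single block. If $\alpha$ also has a single block, this is an interval in $P$ or in an explicit subposet of $P$. If $\alpha$ has $m\geq2$ blocks, then
\[(\alpha,\beta)\ \simeq\ \bigvee_{\sigma}\ \Sigma^{m-2}\bigwedge_{J\text{ a cycle of }\sigma}W_J .\]
Here $\sigma$ runs over all permutations of the blocks of $\alpha$ if $\beta$ is labeled by a point of $X$, and over the $m$--cycles otherwise. The spaces $W_J$ are explicit subquotients of coset posets. When $\alpha=\zero$ and $\beta$ is labeled by $q$, they are $W_J=W_{|J|}(q)$.
\end{introthm}

The coset posets cannot be replaced by spheres: they carry arbitrary torsion, even for linear actions of cyclic groups (Example \ref{ex:cyclic}). We do not determine them for every group. In \S\ref{sec:more} we do so for complex manifolds with smooth quotient and for regular representations of solvable groups, and there all intervals are wedges of spheres.

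Since $\D_n(G,P)$ is not ranked, its characteristic polynomial $\chi_n$ has one variable $x_p$ for each orbit in $P$ of members that are not points. The linear factorization of \cite{BG} becomes a factorization of a generating function (Theorem \ref{thm:char}).

\begin{introthm}[\textbf{Characteristic polynomial}]
Let $G$ and $P$ be finite, and put $d_p=[G:G_p]$ and $y_p=\sum_{q\geq p}\mu_P(p,q)x_q$. Then
\[\sum_{n\geq0}\chi_n\frac{t^n}{n!}=\prod_{p\text{ not removed}}(1+d_pt)^{y_p/d_p}.\]
\end{introthm}

In \S\ref{sec:whitney} we also compute the Whitney homology as a representation of $\sym_n[G]$.

\subsection{Topology}
The space $\Conf_n^G(U)$ is the complement of an arrangement $\A_n(G,X,\F)$ in $X^n$, whose combinatorics is the poset above (Theorem \ref{thm:layers}).

\begin{introthm}[\textbf{Poset of layers}]
The layers of $\A_n(G,X,\F)$ form an $\sym_n[G]$--poset isomorphic to $\D_n(G,P)$.
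\end{introthm}

The spectral sequence of \cite{BG} survives if rank is replaced by homological degree, so that one layer may contribute to several columns (Theorem \ref{thm:ss}).

\begin{introthm}[\textbf{Spectral sequence}]
With field coefficients there is a spectral sequence
\[E_1^{ij}=\bigoplus_{\beta\in\D_n(G,P)}\rH^{i-2}(\zero,\beta)\otimes\Ho_c^j(X^\beta)\Longrightarrow\Ho_c^{i+j}(\Conf_n^G(U)),\]
where $X^\beta$ is the layer indexed by $\beta$, and the first factor is given by Theorem \ref{A}. If $X$ is smooth and projective, $|G|$ is invertible in the ground field, and $\F$ consists of fixed loci and points, then over $\QQ_\ell$ it degenerates at $E_2$.
\end{introthm}

For linear actions we obtain the homotopy type of the one-point compactification, and hence the integral cohomology groups.

\begin{introthm}[\textbf{Linear actions}]\label{E}
Let $X$ be a nonzero finite-dimensional real representation of a finite group $G$, and let $\F$ consist of linear subspaces. Then
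\[\Conf_n^G(U)^+\simeq\bigvee_{\sigma\in\sym_n}\ \bigwedge_{J\text{ a cycle of }\sigma}\Omega_{|J|},
\qquad
\Omega_k=\bigvee_{q\in P}\ \bigvee_{[G:G_q]^{k-1}}\Sigma^{k+\dim q}\,W_k(q).\]
\end{introthm}

The formula for the motive, which is elementary, appears in \S\ref{sec:motive}.

\section{Posets of labeled partitions}

\subsection{Introducing the posets}\label{sec:posets}

\begin{definition}[\textbf{Isotropy posets}]
An \textbf{isotropy poset} is a $G$--poset $P$, with a minimum $\zero$ and with every $P_{\leq p}$ finite, together with:
\begin{enumerate}
\item finite subgroups $G_p$ fixing $p$, such that $G_{gp}=gG_pg^{-1}$, and $G_p\subseteq G_q$ whenever $p\leq q$;
\item an invariant set $S\not\ni\zero$ of maximal elements, called \textbf{points}, such that $G_s$ is the full stabilizer of each $s\in S$;
\item an invariant subset $T\ni\zero$ such that every $T\cap P_{\leq p}$ has a largest element $\tau(p)$.
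\end{enumerate}
An element $p$ is \textbf{removed} if $\tau(p)\neq\zero$.
\end{definition}

The spaces $C_k(q)$ and $W_k(q)$ of the introduction make sense for any isotropy poset.

Let $B$ be a nonempty finite set. Consider pairs $(p,b)$ with $p\in P$ and $b\colon B\to G/G_p$. Order them by declaring $(p,b)\leq(q,c)$ when $p\leq q$ and $b(i)\subseteq c(i)$ for all $i$. The group acts by $g(p,b)=(gp,bg^{-1})$, where $(aG_p)g^{-1}=ag^{-1}G_{gp}$.

A \textbf{label} on $B$ is an orbit $\kappa=[p,b]$. We write $\kappa\leq\lambda$ if this holds for some representatives. The \textbf{type} of $[p,b]$ is the orbit $Gp$. Restricting $b$ to a nonempty $A\subseteq B$ gives a label $\kappa|_A$, and restriction preserves order and type. We use the following facts throughout.

\begin{itemize}
\item Fix $i_0\in B$. Each label has a unique representative with $b(i_0)=G_p$, which we call \textbf{normalized}. It is obtained by acting with any $g\in b(i_0)$. The same $g$ normalizes every larger pair, so labels are ordered exactly as their normalized representatives are. In particular, the labels on a singleton form a copy of $P$.
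\item Comparable labels of the same type are equal, because $P_{\leq p}$ and $P_{\leq gp}$ have the same finite size.
\item For an orbit $\oo\subseteq S$, the map $[s,b]\mapsto(b(i)s)_{i\in B}$ is a bijection from labels of type $\oo$ to $\oo^B$. We say that such labels have \textbf{point type}.
\end{itemize}

Let $\E_n$ be the set of partitions $\gamma$ of $\n$ with a label $\gamma_B$ on each block $B$. Put $\gamma\leq\delta$ if each block $A$ of $\gamma$ lies in a block $B$ of $\delta$ and $\gamma_A\leq\delta_B|_A$.

\begin{definition}[\textbf{The poset $\D_n(G,P)$}]
Let $\D_n(G,P)\subseteq\E_n$ consist of the labeled partitions such that
\begin{enumerate}
\item[(D1)] every singleton block has its label in $T$, and
\item[(D2)] no two blocks have the same point type.
\end{enumerate}
\end{definition}

The minimum $\zero$ consists of singletons labeled $\zero$. The group $\sym_n[G]$ acts by permuting $\n$ and multiplying the cosets $b(i)$ on the left.

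Two order-preserving maps on $\E_n$ enforce these conditions. The first, again written $\tau$, applies $\tau$ to the label of each singleton block. The second, $\nu$, merges all blocks of the same point type, using the third fact above. They satisfy $\tau\gamma\leq\gamma\leq\nu\gamma$.

\subsection{Examples}

\begin{example}[\textbf{Almost free actions}]
Let $P=\{\zero\}\cup S$ with $G_{\zero}$ trivial. The blocks of point type together form a zero block colored by $S$. For $T=P$ we recover the $S$--Dowling poset of \cite{BG}. Smaller $T$ give the subposets that they attach to invariant arrangements.
\end{example}

\begin{example}[\textbf{Subgroup lattices}]
Let $P$ be the subgroup lattice of a finite group, with the conjugation action and $G_H=H$. Then $C_2(G)$ is the coset poset of Brown \cite{Brown}. The choice $S=\{G\}$ and $T=P$ is of the kind considered by Hanlon \cite{Hanlon}.
\end{example}

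\begin{example}[\textbf{Failure of gradedness}]
Suppose $P\neq\{\zero\}\cup S$, so that $P$ has an atom $p\notin S$. Give every block the identity cosets, and let a subscript record its element of $P$ when this is not $\zero$. In $\D_4(G,P)$ the chain
\[\zero<12|3|4<123|4<1234<1234_p\]
is saturated, yet it is shorter than
\[\zero<12|3|4<12_p|3|4<12_p|34<12_p|34_p<1234_p.\]
So the intervals can all be geometric lattices only when $P=\{\zero\}\cup S$.
\end{example}

\subsection{Local structure of the poset}\label{sec:local}
Call an interval $[\alpha,\beta]$ \textbf{reduced} if $\beta$ has one block and $\alpha$ has no block of point type.

\begin{lemma}\label{lem:reduce}
Every closed interval of $\D_n(G,P)$ is isomorphic to a product of reduced intervals, where in each factor $T$ may have been enlarged by one orbit of points. A reduced interval in which $\alpha$ has one block is isomorphic to an interval of $P$ or of $T$.
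\end{lemma}

\begin{proof}
Points are maximal in $P$. So if $\gamma\leq\beta$, a block of $\gamma$ of point type lies in the unique block of $\beta$ of that type. Condition (D2) can therefore be checked separately inside each block of $\beta$, and $[\alpha,\beta]$ is a product over those blocks. We may thus assume that $\beta$ has one block and $\alpha<\beta$.

Suppose $\alpha$ has a block $A$ of point type $\oo$. Every $\gamma\in[\alpha,\beta]$ has exactly one block of type $\oo$. This block contains $A$, and its label is restricted from $\beta$. Delete $A$ from it. This maps $[\alpha,\beta]$ to a reduced interval on $\n\setminus A$, with $T$ replaced by $T\cup\oo$. The inverse adds $A$ to the block of type $\oo$, or makes $A$ a block if there is none. Both maps preserve order.

For the last assertion, the normalized labels above $(p,b)$ are the pairs $(q,bG_q)$ with $q\geq p$. On a singleton, (D1) further requires $q\in T$.
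\end{proof}

If two nontrivial bounded posets have proper parts $Y$ and $Y'$, then the proper part of their product is $\Sigma(Y*Y')$ \cite{Walker}. It thus remains to treat a reduced interval $[\alpha,\beta]$ in which $\alpha$ has $m\geq2$ blocks. Fix one, and regard $\alpha$ as the set of its blocks.

For nonempty $J\subseteq\alpha$, let $1_J$ be the restriction of the label of $\beta$ to $\bigcup_{A\in J}A$, and put
\[K_J=\{\kappa\leq1_J\mid \kappa|_A\geq\alpha_A\text{ for all }A\in J\},\qquad L_J=K_J\setminus\{1_J\}.\]
Call $\kappa\in K_J$ \textbf{special} if for some $A\in J$ either
\[|A|\geq2\text{ and }\kappa|_A\neq\alpha_A,\qquad\text{or}\qquad|A|=1\text{ and }\tau(\kappa|_A)\neq\alpha_A.\]
The special labels form an upper set of $K_J$. Define
\[W_J=\begin{cases}L_J/\{\text{special elements of }L_J\}&\text{if $1_J$ is special,}\\ L_J&\text{otherwise.}\end{cases}\]
In the second case we take any vertex as base point, unless $L_J$ is empty. That exception will occur only when $\beta$ is not of point type, where no smash product is formed.

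If $\alpha=\zero$ and $\beta$ has label $[q,b]$, we may act by $G^n$ to make $b$ constantly $G_q$. Normalizing labels then gives $L_J=C_{|J|}(q)$ and $W_J=W_{|J|}(q)$.

\begin{theorem}[\textbf{Local structure}]\label{thm:local}
For a reduced interval in which $\alpha$ has $m\geq2$ blocks,
\[(\alpha,\beta)\simeq\bigvee_\sigma\Sigma^{m-2}\bigwedge_{J\text{ a cycle of }\sigma}W_J.\]
The wedge is over all permutations of $\alpha$ if $\beta$ has point type, and over the $m$--cycles otherwise.
\end{theorem}

The right side does not depend on the chosen base points. For $m\geq3$ this is due to the suspension. For $m=2$, a choice arises only when the identity permutation is absent or gives a contractible summand.

The plan is to enlarge the interval to a poset fibered over $\Q_\alpha$, as Chen \cite{Chen} does for $\Z_k^m$, and to show that the maps between fibers are jointly null-homotopic. The reason is that two merged blocks lie at the same distance from the top label. This is a homotopical counterpart of the $i$--acyclicity used by Arabia \cite{Arabia} and Petersen \cite{Pet20}. We need two lemmas, of which the first is a pointed form of the wedge lemma of Ziegler and \v{Z}ivaljevi\'c \cite{ZZ}.

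\begin{lemma}\label{lem:wedge}
Let $Q$ be a finite lattice. For $\pi\in Q\setminus\{\zero\}$, let $Y_\pi$ be pointed subcomplexes of a CW complex with $Y_\pi\cap Y_{\pi'}=Y_{\pi\vee\pi'}$. Let $Y_{>\pi}$ be the union of the base point and all $Y_{\pi'}$ with $\pi'>\pi$. If each inclusion $Y_{>\pi}\to Y_\pi$ is null-homotopic as a pointed map, then
\[Y_{>\zero}\simeq\bigvee_{\pi\neq\zero}\Sigma(\zero,\pi)\wedge Y_\pi.\]
\end{lemma}

\begin{proof}
By homotopy extension, the identity of $Y_\pi$ is homotopic to a map that collapses $Y_{>\pi}$ to the base point. These maps form a levelwise equivalence from the diagram of inclusions to the diagram with the same spaces and constant maps. The pointed homotopy colimit of the first diagram is $Y_{>\zero}$. That of the second is the wedge of the spaces $\big((\zero,\pi]/(\zero,\pi)\big)\wedge Y_\pi$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $(L_j,N_j)$, $1\leq j\leq\ell$, be finite simplicial pairs. Write points of $L=L_1*\dots*L_\ell$ as $\sum r_jx_j$, with $r$ in the simplex $\Delta=\Delta^{\ell-1}$. Define subspaces of $L$ by
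\[M_j=\{r_j=0\text{ or }x_j\in N_j\},\qquad M=\bigcup_jM_j,\qquad D=\bigcup_{i\neq j}\{r_i=r_j\}.\]
\begin{enumerate}
\item We have $L/M\cong\Sigma^{\ell-1}\bigwedge_jL_j/N_j$, and $(D\cup M)/M\to L/M$ is null-homotopic as a pointed map.
\item Suppose $N_j$ is a point for all $j>e$. If $e\geq1$, then $M_1\cup\dots\cup M_e\to M$ is a homotopy equivalence. If $e=0$, then $M$ is contractible.
\item Suppose $\ell\geq2$ and every $L_j$ is contractible. Then $M\simeq\Sigma^{\ell-2}\bigwedge_jL_j/N_j$, this space is connected or equivalent to $\Sph^0$, and $D\cap M\to M$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinates identify $L/M$ with $(\Delta/\partial\Delta)\wedge\bigwedge_jL_j/N_j$. The subspace in question is obtained by replacing the sphere $\Delta/\partial\Delta$ with a proper closed pointed subset. Such a subset contracts in the sphere to the base point.

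(2) For $j>e$, the complex $M_j$ is a cone with apex $N_j$. If also $j>1$, it meets $M_1\cup\dots\cup M_{j-1}$ in a subcone. Attaching it therefore does not change the homotopy type.

(3) Let $\Phi\subseteq\prod_jL_j$ consist of the tuples with some $x_j\in N_j$. Since the product is contractible,
\[\textstyle\bigwedge_jL_j/N_j=\big(\prod_jL_j\big)/\Phi\simeq\Sigma\Phi.\]
The space $M$ is obtained from the part of $L$ over $\partial\Delta$ by attaching $\Delta\times\Phi$ along $\partial\Delta\times\Phi$. Contracting each $L_j$ shows that this part projects to $\partial\Delta$ by a homotopy equivalence. We get an equivalence
\[M\longrightarrow M'=\partial\Delta\cup_{\partial\Delta\times\Phi}(\Delta\times\Phi)\cong\partial\Delta*\Phi=\Sigma^{\ell-1}\Phi\]
that commutes with the projections to $\Delta$. This proves the first two claims.

Choose $r^0\in\Delta$ with distinct coordinates, in the interior if $\Phi\neq\emptyset$ and on the boundary otherwise. The image of $D\cap M$ in $M'$ misses the fiber over $r^0$. If $\Phi=\emptyset$, the complement of this fiber is contractible. Otherwise it deforms onto $\partial\Delta$, which bounds a disc $\Delta\times\{x\}$ in $M'$.
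\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use repeatedly that an idempotent order-preserving map comparable to the identity is a deformation retraction \cite{Quillen}.

\emph{Step 1: enlarging the interval.}
Let $E$ be the interval from $\alpha$ to $\beta$ in $\E_n$. An element $\gamma\in E$ consists of a partition $\pi(\gamma)\in\Q_\alpha$ and a label in $K_J$ for each $J\in\pi(\gamma)$. Call $\gamma$ special if one of these labels is special. The special elements form an upper set.

Let $E^0$ be the lower set of non-special $\gamma$ with $\pi(\gamma)=\zero$. Let $E^1$ be the upper set of $\gamma$ with $\nu\gamma=\beta$. If $\beta$ has point type, $E^1$ consists of the elements all of whose labels are $1_J$. Otherwise $E^1=\{\beta\}$. Put $E^\circ=E\setminus(E^0\cup E^1)$.

The maps $\nu$ and $\tau$ send $E$ to itself, since they fix $\alpha$ and $\beta$. They also preserve $E^\circ$. For $\nu$, this is because $E^0$ is a lower set and $\nu\gamma\in E^1$ implies $\gamma\in E^1$. For $\tau$, it is because $E^1$ is an upper set and $\tau$ changes neither $\pi(\gamma)$ nor specialness. Moreover $\tau$ preserves (D2), since $\tau(p)\in S$ forces $\tau(p)=p$.

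Applying $\nu$ and then $\tau$ thus deformation retracts $E^\circ$ onto its elements satisfying (D1) and (D2). The only element of $E^0$ satisfying both conditions is $\alpha$, and the only one in $E^1$ is $\beta$. Hence the inclusion $(\alpha,\beta)\to E^\circ$ is a homotopy equivalence.

\emph{Step 2: the diagram over $\Q_\alpha$.}
Put $Z=E\setminus E^1$, and let $R$ be its set of special elements. For $\pi\in\Q_\alpha$, let $Z_\pi=\{\gamma\in Z\mid\pi(\gamma)\geq\pi\}$ and $R_\pi=R\cap Z_\pi$. Define $Z_{>\pi}$ and $R_{>\pi}$ by strict inequalities. These are upper sets of $Z$, so their unions and intersections commute with taking order complexes. We have
\[E^\circ=R\cup Z_{>\zero},\qquad R\cap Z_{>\zero}=R_{>\zero}.\]
For $\gamma\in Z_\pi$, let $\rho_\pi\gamma\leq\gamma$ be obtained by restricting labels to the blocks of $\pi$. This does not change specialness. So $\rho_\pi$ deformation retracts the pair $(Z_\pi,R_\pi)$ onto its part with $\pi(\gamma)=\pi$.

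If $\beta$ is special, put $Y_\pi=Z_\pi/R_\pi$. If it is not, then $R=\emptyset$, and we put $Y_\pi=Z_\pi$, based at a vertex $v$ of $Z_{\one}=L_\alpha$ when there is one. Recall that $\Sigma(\zero,\pi)$ is a wedge of spheres of dimension $m-|\pi|-1$. Their number is $\prod_{J\in\pi}(|J|-1)!$, the number of permutations whose cycles are the blocks of $\pi$.

\emph{Step 3: $\beta$ is not of point type.}
For $\pi\neq\one$, the image of $\rho_\pi$ is all of $\prod_{J\in\pi}K_J$. This has a maximum, which is special if $\beta$ is. Hence $Z_\pi$ is contractible, and so is $R_\pi$ when $\beta$ is special. In particular $R=R_{\zero}$ is empty or contractible.

Thus $E^\circ\simeq Y_{>\zero}$, and every $Y_\pi$ other than $Y_{\one}=W_\alpha$ is contractible. Lemma \ref{lem:wedge} gives a wedge of $(m-1)!$ copies of $\Sigma^{m-2}W_\alpha$.

This leaves the case without a base point, in which $\beta$ is not special and $L_\alpha=\emptyset$. Then $\gamma\mapsto\pi(\gamma)$ maps $E^\circ$ to the proper part of $\Q_\alpha$, with contractible fibers $Z_\pi$. By Quillen's fiber lemma \cite{Quillen}, $E^\circ$ is a wedge of $(m-1)!$ copies of $\Sph^{m-3}=\Sigma^{m-2}\emptyset$, as required.

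\emph{Step 4: $\beta$ is of point type.}
We first check that $L_J\neq\emptyset$ when $1_J=[s,b]$ is not special. No $\alpha_A$ has point type, so in this case each $A\in J$ is a singleton $\{i\}$ with $\alpha_A=\tau(a_is)=a_i\tau(s)$, where $a_i\in b(i)$. In particular $\tau(s)\neq s$. The label $[\tau(s),(a_iG_{\tau(s)})_i]$ then lies in $L_J$.

Let $N_J\subseteq L_J$ be the set of special elements if $1_J$ is special, and the base point otherwise. Then $W_J=L_J/N_J$. When $\beta$ is not special, we use the base points $v|_J$.

The image of $\rho_\pi$ is now $\prod_{J\in\pi}K_J$ with its maximum deleted. Each $K_J$ is a cone on $L_J$. Its radial coordinate $r_J$ is $0$ at $1_J$, is $1$ at the other vertices, and is affine on simplices. The image of $\rho_\pi$ is the subspace $\max_Jr_J=1$ of the product of cones. After rescaling, this is the join $L$ of the $L_J$, and we adopt the notation of Lemma \ref{lem:join}.

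A chain in the product is special exactly when, for some $J$, all its $J$--coordinates are special. So the special subcomplex of $L$ is the union of those $M_J$ for which $1_J$ is special. By parts (1) and (2) of Lemma \ref{lem:join}, $\rho_\pi$ induces a pointed homotopy equivalence
\begin{equation}\label{eq:fiber}
Y_\pi\xrightarrow{\ \simeq\ }L/M=\Sigma^{|\pi|-1}\bigwedge_{J\in\pi}W_J.
\end{equation}

Consider a chain in $Z_{>\pi}$. Its smallest element joins two blocks $J,J'$ of $\pi$, and then so do all its elements. For each element, the restrictions to $J$ and $J'$ have the same type, so one equals $1_J$ exactly when the other equals $1_{J'}$. Hence $r_J=r_{J'}$ on the image of the chain. This shows
\begin{equation}\label{eq:diagonal}
\rho_\pi(Z_{>\pi})\subseteq D.
\end{equation}
By Lemma \ref{lem:join}(1), the inclusion $Y_{>\pi}\to Y_\pi$ is null-homotopic. Lemma \ref{lem:wedge} and \eqref{eq:fiber} now give
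\[Y_{>\zero}\simeq\bigvee_{\sigma\neq\mathrm{id}}\Sigma^{m-2}\bigwedge_{J\text{ a cycle of }\sigma}W_J.\]

It remains to account for the identity. For each block $A$ of $\alpha$, the poset $L_{\{A\}}$ has minimum $\alpha_A$ and is contractible. If $\beta$ is not special, then $E^\circ=Y_{>\zero}$ and the identity gives a contractible summand, so we are done.

If $\beta$ is special, take $\pi=\zero$ above. By Lemma \ref{lem:join}(2), $\rho_{\zero}\colon R\to M$ is a homotopy equivalence. By \eqref{eq:diagonal} it sends $R_{>\zero}$ into $D\cap M$. Lemma \ref{lem:join}(3) shows that $R\simeq\Sigma^{m-2}\bigwedge_AW_{\{A\}}$ and that $R_{>\zero}\to R$ is null-homotopic. Therefore
\[E^\circ=R\cup_{R_{>\zero}}Z_{>\zero}\simeq R\vee Y_{>\zero}.\]
The choice of wedge point in $R$ is immaterial, because $R$ is connected or equivalent to $\Sph^0$.
\end{proof}

\begin{example}
Let $G=\Z_2$ and $P=\{\zero<p\}$, with $G_{\zero}$ trivial, $G_p=G$ and $T=\{\zero\}$. Then $W_k(p)$ consists of $2^{k-1}$ points. If $p$ is a point, $\D_4(G,P)$ is the intersection lattice of type $D_4$. The six $4$--cycles contribute seven $2$--spheres each and the three double transpositions one each, giving the familiar total of $45$. If $p$ is not a point, as for a reflection of the plane, only the $4$--cycles contribute and there are $42$.
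\end{example}

For lower intervals the theorem takes a uniform shape. For a label $\kappa=[q,b]$ on $B$, write $W(\kappa)=W_{|B|}(q)$.

\begin{corollary}[\textbf{Lower intervals}]\label{cor:lower}
For $\beta\in\D_n(G,P)$,
\[\Sigma^2(\zero,\beta)\simeq\bigvee_{\substack{\gamma\in\E_n\\ \nu\gamma=\beta}}\ \bigwedge_{B\in\gamma}\ \bigvee_{(|B|-1)!}\Sigma^{|B|}W(\gamma_B).\]
If $\gamma\in\E_n$ has $\nu\gamma\notin\D_n(G,P)$, the corresponding smash product is contractible.
\end{corollary}

\begin{proof}
We first compute $W_1(p)$. For $p=\zero$ it is empty. For $p\neq\zero$, the poset $C_1(p)=P_{<p}$ is contractible, and hence so is $W_1(p)$ if $p$ is not removed. If $p$ is removed, $W_1(p)$ is equivalent to the suspension of the set of removed elements of $P_{<p}$. The map $\tau$ retracts that set onto $T\cap(\zero,p)$, which has maximum $\tau(p)$ when $p\notin T$.

So $W_1(p)$ is contractible for $p\notin T$, which proves the last claim. The same calculation proves the formula for $n=1$. In general both sides are smash products over the blocks of $\beta$, and Theorem \ref{thm:local} handles the blocks of size at least two.
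\end{proof}

\begin{corollary}[\textbf{Wedges of spheres}]\label{cor:spheres}
Suppose all open intervals of $P$ are wedges of spheres up to homotopy. Suppose also that either $T=P$, or $T=\{\zero\}$ and all $C_k(q)$ are wedges of spheres. Then every open interval of every $\D_n(G,P)$ is a wedge of spheres up to homotopy.
\end{corollary}

\begin{proof}
It suffices to treat reduced intervals with $m\geq2$. Suppose $J$ contains a block $A$ with $|A|\geq2$, or that $T=P$ and $A\in J$ is arbitrary. Normalize at an element of $A$, and let $p\leq q$ be the first entries of $\alpha_A$ and $1_J$. If $p=q$, then $W_J$ is empty or a point. If $p<q$, then $1_J$ is special. Each non-special label $\kappa$ has first entry $p$, so it is minimal in $K_J$, and $[\kappa,1_J]\cong[p,q]$. Hence $W_J$ is a wedge of copies of $\Sigma(p,q)$.

Otherwise $J$ consists of singletons labeled $\zero$. Then $W_J$ is $C_{|J|}(q)$, or $C_{|J|}(q)_+$ if $T$ was enlarged in Lemma \ref{lem:reduce}. Now apply Theorem \ref{thm:local}.
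\end{proof}

\subsection{Characteristic polynomial}
For the rest of this section $G$ and $P$ are finite. Take variables $x_p=x_{gp}$, with $x_s=1$ for $s\in S$. Let $x^\gamma$ be the product of the variables attached to the types of the blocks of $\gamma$, so that $x^{\nu\gamma}=x^\gamma$. Define
\[\chi_n=\sum_{\beta\in\D_n(G,P)}\mu(\zero,\beta)\,x^\beta,\qquad d_p=[G:G_p],\qquad y_p=\sum_{q\geq p}\mu_P(p,q)\,x_q.\]

\begin{theorem}[\textbf{Characteristic polynomial}]\label{thm:char}
We have
\[\sum_{n\geq0}\chi_n\frac{t^n}{n!}=\prod_{p\,:\,\tau(p)=\zero}(1+d_pt)^{y_p/d_p}.\]
\end{theorem}

\begin{proof}
Sort the chains of $C_k(q)$ by their smallest element. There are $[G_q:G_p]^{k-1}$ elements with first entry $p$, and above each lies a copy of $(p,q)$. By Hall's formula for the M\"obius function, the reduced Euler characteristic of $W_k(q)$ is
\begin{equation}\label{eq:euler}
\tilde\chi(W_k(q))=-\sum_{p\leq q,\ \tau(p)=\zero}\mu_P(p,q)\,[G_q:G_p]^{k-1}.
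\end{equation}
The term $p=q$ is present when $q$ is not removed, and it accounts for the empty chain.

A set of size $k$ has $d_q^{k-1}$ normalized labels with first entry $q$. By Corollary \ref{cor:lower}, $\chi_n$ is therefore a sum over the partitions of $\n$, in which each block of size $k$ contributes the factor
\[(-1)^k(k-1)!\sum_qd_q^{k-1}\tilde\chi(W_k(q))\,x_q=(-1)^{k-1}(k-1)!\sum_{\tau(p)=\zero}d_p^{k-1}y_p.\]
The exponential formula gives $\exp\sum_{\tau(p)=\zero}(y_p/d_p)\log(1+d_pt)$.
\end{proof}

\begin{remark}
When $T=P$, only one factor remains and $\chi_n=\prod_{i=0}^{n-1}(y_{\zero}-id_{\zero})$, as in \cite{BG}. For the subgroup lattice with $T=\{\zero\}$ and $q=G$, the sum in \eqref{eq:euler} is the value at $s=1-k$ of the Dirichlet polynomial $\sum_H\mu(H,G)[G:H]^{-s}$. For $k=2$ this is Bouc's observation, recorded in \cite{Brown}.
\end{remark}

\subsection{Whitney homology}\label{sec:whitney}
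The equivalence of Theorem \ref{thm:local} involves choices, but its effect on rational homology can be made equivariant. Let $\Lambda(B)$ be the top homology of the proper part of $\Q_B$, placed in degree $|B|-1$; it is $\QQ$ for a singleton. For a label $\kappa$, let $K$ be the poset of labels $\leq\kappa$, and let $K'$ consist of those whose type is removed. Put
\[V(\kappa)=\Ho_*\big(K,\ |K\setminus\{\kappa\}|\cup|K'|;\ \QQ\big)\cong\rH_{*-1}(W(\kappa);\QQ),\]
where the union is one of order complexes.

\begin{theorem}[\textbf{Whitney homology}]
There is an isomorphism of graded $\sym_n[G]$--representations
\[\bigoplus_{\beta\in\D_n(G,P)}\rH_{*-2}((\zero,\beta);\QQ)\cong\bigoplus_{\gamma\in\E_n}\ \bigotimes_{B\in\gamma}\Lambda(B)\otimes V(\gamma_B),\]
where tensor factors are permuted with Koszul signs.
\end{theorem}

\begin{proof}
We match the summand of $\beta$ with the summands having $\nu\gamma=\beta$, equivariantly for the stabilizer of $\beta$. By the K\"unneth formula we may assume that $\beta$ has one block. The case $n=1$ is in the proof of Corollary \ref{cor:lower}. For $n\geq2$, use the notation of the proof of Theorem \ref{thm:local}, with $\alpha=\zero$.

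The posets $E$ and $E\setminus E^0$ have maximum $\beta$, and $Z$ is contractible by Steps 3 and 4. Since $Z\cap(E\setminus E^0)=E^\circ$, we obtain
\[\rH_{*-2}(\zero,\beta)\cong\Ho_*(E,\ |Z|\cup|E\setminus E^0|).\]
The right side is computed by the chains that start in $E^0$ and end in $E^1$.

Let $\Gamma_\pi$ be the relative complex of chains that end in $E^1$ and start at a non-special $\gamma$ with $\pi(\gamma)\geq\pi$. For each $\pi_0\neq\zero$, the Orlik--Solomon complex $\bigoplus_{\pi\leq\pi_0}\rH_{\rk\pi-2}(\zero,\pi)$ is exact \cite{OS}. Hence the double complex $\bigoplus_\pi\rH_{\rk\pi-2}(\zero,\pi)\otimes\Gamma_\pi$ resolves the complex above.

By $\rho_\pi$, the homology of $\Gamma_\pi$ is $\bigotimes_{J\in\pi}V(1_J)$ if $\beta$ has point type or $\pi=\one$, and it is zero otherwise. So the first page of the resulting equivariant spectral sequence is the claimed sum. By Corollary \ref{cor:lower} it has the same dimension as the abutment. It therefore degenerates, and Maschke's theorem finishes the proof.
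\end{proof}

\section{Arrangements from proper actions}

\subsection{Introducing the arrangements}
Return to the assumptions of \S\ref{sec:assumptions}. The arrangement $\A_n(G,X,\F)$ consists of the subspaces
\[H_{ij}(g)=\{x\in X^n\mid x_j=gx_i\},\qquad H_i^F=\{x\in X^n\mid x_i\in F\}\]
for $i\neq j$, $g\in G$ and $F\in\F$. Its complement is $\Conf_n^G(U)$. A \textbf{layer} is a connected component of an intersection of these subspaces. By our assumptions the layers form a locally finite family, and each point lies in a smallest layer.

Let $P$ be the set of components of the sets $X^H\cap F_1\cap\dots\cap F_r$, ordered by reverse inclusion, and let $G_p$ be the pointwise stabilizer of $p$. Let $S$ consist of the members that are single points. Let $T$ consist of the components of the sets $F_1\cap\dots\cap F_r$, including $X$ for $r=0$.

This is an isotropy poset. Each $P_{\leq p}$ is finite, because a point of $p$ has finite stabilizer and lies in finitely many members of $\F$. The element $\tau(p)$ is the component containing $p$ of the intersection of all $F\supseteq p$. So $p$ is removed exactly when it lies in a member of $\F$.

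\subsection{The poset of layers}
For a label $\kappa=[p,b]$ on $B$, and for $\gamma\in\E_n$, put
\[X^\kappa=\{(b(i)x)_{i\in B}\mid x\in p\}\subseteq X^B,\qquad X^\gamma=\prod_{B\in\gamma}X^{\gamma_B}\subseteq X^n.\]
The space $X^\kappa$ is independent of the representative and isomorphic to $p$. Also $X^{\nu\gamma}=X^\gamma$.

\begin{theorem}[\textbf{Poset of layers}]\label{thm:layers}
The map $\beta\mapsto X^\beta$ is an $\sym_n[G]$--equivariant isomorphism from $\D_n(G,P)$ to the poset of layers of $\A_n(G,X,\F)$, ordered by reverse inclusion.
\end{theorem}

\begin{proof}
Equivariance is immediate. We first show that $X^\beta$ is a layer, working one block $B$ at a time. For a singleton this is (D1). If $|B|\geq2$, normalize the label $(p,b)$ at $i_0$ and choose $a_i\in b(i)$. Say $p$ is a component of $X^H\cap F_1\cap\dots\cap F_r$. Intersect the subspaces $H_{i_0i}(a_ih)$, for $i\in B\setminus\{i_0\}$ and $h\in H$, with the subspaces $H_{i_0}^{F_j}$. In $X^B$ this cuts out a copy of $X^H\cap F_1\cap\dots\cap F_r$ having $X^{\beta_B}$ as a component.

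Conversely, take a nonempty intersection of subspaces. Form the graph on $\n$ with an edge $ij$ for each $H_{ij}(g)$ involved. In each component $B$, choose a root $i_0$ and a spanning tree. The tree imposes equations $x_i=a_ix_{i_0}$. Every remaining condition then reads $x_{i_0}\in X^h$ or $x_{i_0}\in a_i^{-1}F$, and only the second kind can occur for a singleton. So every component of the intersection is $X^\gamma$ for some $\gamma$ satisfying (D1). It equals $X^{\nu\gamma}$, and $\nu\gamma\in\D_n(G,P)$.

It remains to show that $X^\beta\subseteq X^\alpha$ if and only if $\alpha\leq\beta$. Let $\kappa=(p,b)$ and $\lambda=(q,c)$ be labels on one set, normalized at $i_0$. Then $X^\lambda\subseteq X^\kappa$ exactly when $q\subseteq p$ and, for each $i$, the elements of $b(i)$ and $c(i)$ agree as maps on $q$. This says that $\kappa\leq\lambda$.

So we need only check that $X^\beta\subseteq X^\alpha$ forces each block of $\alpha$ to lie in a block of $\beta$. Suppose $i$ and $j$ share a block of $\alpha$ but not of $\beta$. On $X^\beta$, the coordinates $x_i$ and $x_j$ then vary independently while satisfying an equation $x_j=gx_i$. Both must be constant and lie in one orbit, contradicting (D2).
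\end{proof}

\subsection{More examples}\label{sec:more}
In these examples $G$ is finite and $\F=\emptyset$, so that $W_k(q)=C_k(q)$.

\begin{example}[\textbf{Cyclic groups}]\label{ex:cyclic}
Let $\Theta$ be a simplicial complex on $\{1,\dots,m\}$ other than the full simplex. Let $G=\prod_i\Z_{\ell_i}$ for distinct primes $\ell_i$, and put $G_I=\prod_{i\in I}\Z_{\ell_i}$. For each face $I$, including $\emptyset$, choose a complex character with kernel $G_I$. Let $X$ be the sum of these characters.

Then $P$ is the face poset of $\Theta$ with the origin added on top. So $\Theta$ itself occurs as an open interval of $\D_2(G,P)$, between $H_{12}(e)$ and the origin.

The coset poset $C_2$ of the origin is the polyhedral product
\[\bigcup_{I\in\Theta}\ \prod_{i\in I}\operatorname{cone}(\Z_{\ell_i})\times\prod_{i\notin I}\Z_{\ell_i}.\]
By \cite{BBCG}, its suspension has the suspension of $\Theta*\bigwedge_i\Z_{\ell_i}$ as a wedge summand, and this join is a nonempty wedge of copies of $\Sigma\Theta$. Theorem \ref{E} then shows that every finite abelian group is a summand of $\Ho^*(\Conf_2^G(X);\Z)$ for some representation of a cyclic group.
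\end{example}

\begin{example}[\textbf{Solvable groups}]
Let $X$ be the regular representation of a solvable group, so that $P$ is its subgroup lattice. Brown's argument for $k=2$ \cite{Brown} computes every $C_k(H)$, as follows.

Let $N$ be a minimal normal subgroup of $H$, with $c$ complements. Consider the elements of $C_k(H)$ whose subgroup $K$ satisfies $KN\neq H$. Multiplication by $N$ deformation retracts them onto $C_k(H/N)$. In each of the other $c|N|^{k-1}$ elements, $K$ is a complement. These elements are maximal, and the retraction maps the set strictly below each of them isomorphically onto $C_k(H/N)$. Hence $C_k(H)$ is equivalent to the join of $C_k(H/N)$ with $c|N|^{k-1}$ points.

Let $N_1,\dots,N_e$ be the complemented factors in a chief series of $H$, with $c_1,\dots,c_e$ complements. By induction, $C_k(H)$ is a wedge of $\prod_i(c_i|N_i|^{k-1}-1)$ spheres of dimension $e-1$. The lattice $P$ is nonpure shellable \cite{Shareshian}, so its intervals are wedges of spheres. Corollary \ref{cor:spheres} therefore applies.
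\end{example}

\begin{example}[\textbf{Smooth quotients}]
Let $G$ act faithfully and holomorphically on a complex manifold $X$, with $X/G$ smooth. An instance is $\sym_m$ acting on the $m$-th power of a smooth curve. Let $q\in P$ have codimension $c\geq1$, and linearize the action at a point of $q$ with stabilizer $G_q$.

By the Chevalley--Shephard--Todd theorem, $G_q$ acts on the normal space $N$ as a reflection group, with basic invariants $f_1,\dots,f_c$. By Steinberg's theorem, $P_{\leq q}$ is the intersection lattice of its reflecting hyperplanes, a geometric lattice of rank $c$.

For $k\geq2$, the union of the subspaces $\{(v,a_2v,\dots,a_kv)\}\subseteq N^k$, with $a_i\in G_q$, is defined by the $(k-1)c$ equations $f_j(v_i)=f_j(v_1)$. The link of a germ defined by $e$ equations in $\C^d$ is $(d-e-2)$--connected \cite{Hamm}, so the link of this union is $(c-2)$--connected.

The nonzero intersections of these subspaces form the poset $C_k(q)$. By \cite{ZZ}, that poset is a wedge summand of the link up to homotopy. As it has dimension $c-1$, it is a wedge of $(c-1)$--spheres, counted by \eqref{eq:euler}. Since $C_1(q)$ is contractible, Corollary \ref{cor:spheres} applies again. For $k=2$ these coset posets were studied in \cite{DJ,DJV}.
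\end{example}

\subsection{Cohomology of the complement}

\begin{theorem}[\textbf{Spectral sequence}]\label{thm:ss}
Suppose that the coefficient ring $\Bbbk$ is a field, or that all $W_k(q)$ have torsion-free integral homology. There is a spectral sequence
\[E_1^{ij}=\bigoplus_{\beta\in\D_n(G,P)}\rH^{i-2}(\zero,\beta)\otimes\Ho^j_c(X^\beta)\Longrightarrow\Ho_c^{i+j}(\Conf_n^G(U)).\]
If every member of $P$ is a smooth projective variety and $\Bbbk=\QQ_\ell$, it degenerates at $E_2$.
\end{theorem}

The last hypothesis holds in the situation stated in the introduction. Indeed, the fixed locus of a group of invertible order on a smooth variety is smooth.

\begin{proof}
We start from Petersen's complex of sheaves on $X^n$ \cite{Pet17}, with terms
\[\mathcal{C}^i=\bigoplus_{\zero=\beta_0<\dots<\beta_i}\Bbbk_{X^{\beta_i}}=\bigoplus_\beta\widetilde{C}^{i-2}(\zero,\beta)\otimes\Bbbk_{X^\beta}.\]
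At a point whose smallest layer is $X^\beta$, its stalk is the augmented cochain complex of $(\zero,\beta]$. This is acyclic unless $\beta=\zero$. So $\mathcal{C}$ resolves the extension by zero of the constant sheaf on $\Conf_n^G(U)$.

Write the differential as $d'+d''$, where $d'$ is the coboundary of the intervals $(\zero,\beta)$ and $d''$ strictly increases $\beta$. By the hypothesis on $\Bbbk$ and Corollary \ref{cor:lower}, each $\widetilde{C}^*(\zero,\beta)$ admits a chain deformation retraction onto its cohomology, which is free.

The layers are locally finite, so the series in the homological perturbation lemma \cite{Crainic} for the perturbation $d''$ terminate locally. Hence $\mathcal{C}$ is homotopy equivalent to a complex with terms
\[\bigoplus_\beta\rH^{i-2}(\zero,\beta)\otimes\Bbbk_{X^\beta},\]
whose differential is a linear combination of restriction maps. Take its spectral sequence for hypercohomology with compact supports.

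Degeneration follows from a weight argument, as in \cite{Totaro}. The layers, and hence the complex, are defined over a finitely generated field, so the differentials are Galois equivariant. By Deligne's theorem, $E_1^{ij}$ is pure of weight $j$. For $r\geq2$ the differential $d_r$ changes $j$, so it vanishes.
\end{proof}

Write $\widetilde{h}(W;s)$ for the reduced Poincar\'e polynomial, with $\widetilde h(\emptyset;s)=s^{-1}$. Write $h_c(q;u)$ for the compactly supported one.

\begin{proposition}[\textbf{Hilbert series}]
Let $\Bbbk$ be a field, let $G$ and $P$ be finite, and suppose each $\Ho_c^*(q)$ is finite-dimensional. Then
\[\sum_{n,i,j}\dim E_1^{ij}\,s^iu^j\frac{t^n}{n!}
=\exp\Bigg(\sum_{k\geq1}\frac{(st)^k}{k}\sum_{q\in P}d_q^{k-1}\,\widetilde{h}(W_k(q);s)\,h_c(q;u)\Bigg).\]
\end{proposition}

\begin{proof}
Combine Corollary \ref{cor:lower} with the K\"unneth formula for $X^{\nu\gamma}=X^\gamma$. Then count labels and apply the exponential formula, as in Theorem \ref{thm:char}.
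\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By \cite{ZZ} and Theorem \ref{thm:layers}, the one-point compactification of the union of the subspaces is equivalent to
\[\bigvee_{\beta>\zero}(\zero,\beta)*\Sph^{\dim X^\beta}.\]
It is a proper subset of the sphere $(X^n)^+$, so its inclusion is null-homotopic. The quotient is therefore
\[\Conf_n^G(U)^+\simeq\bigvee_{\beta\in\D_n(G,P)}\Sph^{\dim X^\beta}\wedge\Sigma^2(\zero,\beta).\]
Now substitute Corollary \ref{cor:lower}. The dimension of $X^\gamma$ is additive over blocks. Summing over the labels on a block of size $k$ gives $(k-1)!$ copies of $\Omega_k$, one for each cyclic order on the block.
\end{proof}

\subsection{Motive of the complement}\label{sec:motive}
Let $X$ be a variety, and let $U_d\subseteq U$ be the locally closed set of points whose orbit has size $d$.

\begin{theorem}[\textbf{Motive}]
In the Grothendieck ring of varieties,
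\[[\Conf_n^G(U)]=\sum_{\sum_dn_d=n}\frac{n!}{\prod_dn_d!}\ \prod_d\prod_{i=0}^{n_d-1}\big([U_d]-id\big).\]
\end{theorem}

\begin{proof}
Each point of $X^n$ lies in a smallest layer, so M\"obius inversion gives
\[[\Conf_n^G(U)]=\sum_\beta\mu(\zero,\beta)[X^\beta].\]
This is $\chi_n$ evaluated at $x_p=[p]$. Under this evaluation, $y_p$ becomes the class of the set of points whose smallest member of $P$ is $p$. Such points have stabilizer $G_p$, and they lie in $U$ exactly when $p$ is not removed.

Group the factors in Theorem \ref{thm:char} by the value of $d_p$, and take the coefficient of $t^n/n!$. The result is an identity of polynomials with integer coefficients, which specializes to the stated formula.
\end{proof}

When $G$ acts freely on $U$, only $d=|G|$ occurs and this is the product formula of \cite{BG}.

\end{document}
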